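\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\D}{\mathcal D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Gaps between character degrees]{Gaps between character degrees of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic representation theory, symmetric group, character degrees, Young diagrams of maximal dimension, Craven's conjecture}

\begin{document}

\begin{abstract}
Craven conjectured that, for every fixed $m$, the $m$-th largest irreducible character degree of the symmetric group $S_n$ is asymptotic to the largest one. We prove this conjecture, and determine how far down the list of degrees the phenomenon persists. The ratios of consecutive degrees above $\exp(\theta\log^2n/\log\log n)$ tend to $1$ uniformly if $\theta>2$, while for $\theta<2$ the largest of them is $n^{1-\theta/2+o(1)}$. We also show that a Young diagram of maximal dimension has at most one cell outside its conjugate in each row and each column, as conjectured by Duzhin and Smirnov-Maltsev.
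\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The largest character degrees and Craven's conjecture}

The hook length formula gives each irreducible character degree of the symmetric group $S_n$, but says little about the set of all of them. The search for the largest degree goes back to the early computations of Bivins, Metropolis, Stein and Wells~\cite{BMSW}, and was continued by McKay~\cite{McKay} and others. Logan and Shepp~\cite{LS} and Vershik and Kerov~\cite{VK77,VK85} found the limit shape of the corresponding Young diagrams. More recently, the degrees just below the largest one have been studied in connection with the structure of finite groups~\cite{LMT,HHN}.

Let
\[
b_1(n)>b_2(n)>b_3(n)>\cdots
\]
be the \emph{distinct} irreducible character degrees of $S_n$. Extensive computations led to the following conjecture.

\begin{conjecture}[{Craven~\cite[Conjecture 4.2]{Craven}}]\label{conj:Craven}
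For every $m\ge2$, we have $b_m(n)/b_1(n)\to1$ as $n\to\infty$.
\end{conjecture}

In this paper we prove the conjecture, and show that it is the top end of a much more general statement. Above a quasi-polynomial threshold, every real number up to $b_1(n)$ is asymptotically equal to a character degree.

\subsection{Gaps and density}

The degrees range from $1$ to roughly $\sqrt{n!}$, so we measure the distances between them multiplicatively. All logarithms are natural.

\begin{definition}
For $1\le x\le b_2(n)$, the \emph{largest gap above $x$} is
\[
\Gamma_n(x):=\max\left\{\frac{b_m(n)}{b_{m+1}(n)}\,:\,b_{m+1}(n)\ge x\right\}.
\]
\end{definition}

Upper bounds on gaps will be obtained in the following form.

\begin{definition}
Let $\eta>0$. A set $\D$ of positive numbers is \emph{$\eta$-dense} in an interval $I\subset(0,\infty)$ if for every $t\in I$ there is $d\in\D$ with $|\log(d/t)|\le\eta$.
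\end{definition}

\subsection{Existing results}

The largest degree is known up to a factor which is exponential in $\sqrt n$.

\begin{theorem}[Vershik--Kerov~\cite{VK85}]
There are constants $c_1>c_2>0$ such that, for sufficiently large $n$,
\[
e^{-c_1\sqrt n}\sqrt{n!}\le b_1(n)\le e^{-c_2\sqrt n}\sqrt{n!}.
\]
\end{theorem}

An estimate of this kind, even with the exact constant, is too coarse to compare $b_1(n)$ with $b_2(n)$. A direct comparison was made by Larsen, Malle and Tiep~\cite{LMT}, who moved single cells in a diagram of maximal dimension. Their result was strengthened as follows.

\begin{theorem}[Halasi--Hannusch--Nguyen~\cite{HHN}]\label{thm:HHN}
For $n\ge7$, the sum of $\chi(1)^2$ over the irreducible characters $\chi$ of $S_n$ with $\chi(1)<b_1(n)$ exceeds $2b_1(n)^2$.
\end{theorem}

At the other end of the list, Rasala~\cite{Rasala} showed that the smallest degrees come from diagrams with few cells outside the first row or column. These degrees are polynomials in $n$, and the gaps between them can be of order $n$.

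\subsection{Main results}

Our first main result is a quantitative form of Conjecture~\ref{conj:Craven}.

\begin{theorem}\label{thm:top}
There is an absolute constant $C$ such that, for sufficiently large $n$ and all $m\le n^{1/12}/\log n$,
\[
\frac{b_m(n)}{b_1(n)}\ge1-\frac{Cm^2\log n}{n^{1/6}}.
\]
In particular, Conjecture~\ref{conj:Craven} holds.
\end{theorem}

The second main result locates the transition between the large gaps at the bottom of the list and the small gaps at the top.

\begin{theorem}\label{thm:threshold}
Fix $\theta>0$, and let $x_n=\exp(\theta\log^2n/\log\log n)$. Then, as $n\to\infty$,
\[
\Gamma_n(x_n)=
\begin{cases}
n^{1-\theta/2+o(1)}&\text{if }\theta\le2,\\
1+o(1)&\text{if }\theta>2.
\end{cases}
\]
\end{theorem}

For a version with a polynomial rate, valid for all degrees above $\exp(n^{4/5})$, see Theorem~\ref{thm:dense} and Corollary~\ref{cor:gaps}.

The proofs do not require knowledge of $b_1(n)$, or of a diagram which attains it. We first show that any such diagram has consecutive rows whose lengths differ by a power of $n$ (Lemma~\ref{lem:spacing}). Moving a cell from the longer row to the shorter one changes the dimension very little. Maximality controls the total effect of many such moves (Lemma~\ref{lem:maximal}). This control survives when most of the diagram is transferred to its first row (Lemma~\ref{lem:monotone}), so the same rows can be used to fine-tune the dimension over almost the whole range.

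Our third result concerns the maximal diagrams themselves, and holds for every $n$. Duzhin and Smirnov-Maltsev~\cite{DSM} considered diagrams obtained from a self-conjugate one by adding at most one cell in each row and each column. They proved that reflecting the added cells to one side of the diagonal does not decrease the dimension. They also conjectured an extension to arbitrary diagrams, according to which maximal diagrams have this form.

\begin{theorem}\label{thm:shape}
Let $\la$ have maximal dimension among the Young diagrams with $n$ cells, and let $\la'$ be its conjugate. Then the cells of $\la\setminus\la'$ all lie on the same side of the main diagonal, and no two of them are in the same row or in the same column.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:top} and~\ref{thm:threshold} also hold for the alternating groups; see Theorem~\ref{thm:alternating}. In particular, the largest degrees of $A_n$ and $S_n$ are asymptotically equal.
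\end{remark}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:contraction} studies the basic move, and Section~\ref{sec:spacing} finds rows to which it can be applied. Theorem~\ref{thm:top} is proved in Section~\ref{sec:top}. The density theorem of Section~\ref{sec:dense} leads, in Section~\ref{sec:threshold}, to Theorem~\ref{thm:threshold}. Section~\ref{sec:shape} proves Theorem~\ref{thm:shape}, independently of Sections~\ref{sec:contraction}--\ref{sec:threshold}. Alternating groups are treated in Section~\ref{sec:variations}, and open problems appear in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We use the same symbol for a partition $\la\vdash n$ and for its Young diagram, and pad $\la$ with zeros so that it has $n$ parts. Then
\begin{itemize}
\item $f^\la$ is the \emph{dimension} of $\la$, that is, the number of standard Young tableaux of shape $\la$, or the degree of the corresponding character;
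\item $\la$ is \emph{maximal} if $f^\la=b_1(n)$;
\item $y_i:=\la_i+n-i$ for $1\le i\le n$, so that $y_1>\dots>y_n\ge0$;
\item $g_i(\la):=y_i-y_{i+1}=\la_i-\la_{i+1}+1$ is the $i$-th \emph{spacing} of $\la$.
\end{itemize}
We write $\D_n$ for the set of all $f^\la$ with $\la\vdash n$ and $\la\ne\la'$. Its elements are irreducible character degrees of both $S_n$ and $A_n$.

\subsection{Formulas and bounds for dimensions}

We use two classical forms of the hook length formula; see, e.g., \cite[Chapter~I]{Macdonald}. The first is
\begin{equation}\label{eq:rows}
f^\la=n!\,\frac{\prod_{i<j}(y_i-y_j)}{\prod_i y_i!}.
\end{equation}
For the second, let $r$ be the number of diagonal cells of $\la$, and let $p_i=\la_i-i$ and $q_i=\la_i'-i$ $(1\le i\le r)$ be its Frobenius coordinates. Giambelli's formula and Cauchy's determinant give
\begin{equation}\label{eq:Frobenius}
f^\la=n!\,\frac{\prod_{i<j}(p_i-p_j)(q_i-q_j)}{\prod_{i,j}(p_i+q_j+1)\prod_ip_i!\,q_i!}.
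\end{equation}

By the branching rule, $f^\nu\le f^\la\le nf^\nu$ if $\nu$ is obtained from $\la\vdash n$ by removing a cell. Hence
\begin{equation}\label{eq:move}
f^\la\le nf^\mu\quad\text{if $\mu\vdash n$ is obtained from $\la$ by moving one cell.}
\end{equation}

\begin{lemma}\label{lem:longrow}
\begin{enumerate}
\item[\rm(a)] If $\al\vdash k$ and $k\le n/3$, then
\[
e^{-3k/n}\binom nkf^\al\le f^{(n-k,\al)}\le\binom nkf^\al.
\]
\item[\rm(b)] If $\la\vdash n$ and $K\le\min\{\la_1,n-\la_1\}$, then $f^\la\ge\binom{\la_1}K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the hook length formula,
\[
f^{(n-k,\al)}=\binom nkf^\al\prod_{j=1}^{\al_1}\left(1+\frac{\al_j'}{n-k-j+1}\right)^{-1}.
\]
Here $n-k-j+1\ge n/3$ and $\sum_j\al_j'=k$.

(b) The diagram $\la$ contains a diagram $(\la_1,\al)$ with $\al\vdash K$, whose dimension is at most $f^\la$. Place $1,\dots,K$ at the beginning of its first row. Any $K$ of the remaining $\la_1$ entries can then be used to fill $\al$.
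\end{proof}

\subsection{The Plancherel measure and the limit shape}

The Plancherel measure gives $\la\vdash n$ the probability $(f^\la)^2/n!$. Since $n$ has at most $e^{3\sqrt n}$ partitions,
\begin{equation}\label{eq:b1}
e^{-3\sqrt n}\,n!\le b_1(n)^2\le n!.
\end{equation}
By the Robinson--Schensted correspondence, the probability of a diagram with first row $k$ is at most the expected number of increasing subsequences of length $k$ in a random permutation. This number is $\binom nk/k!\le(e^2n/k^2)^k$, which is less than $e^{-6\sqrt n}$ for $k\ge5\sqrt n$. Therefore
\begin{equation}\label{eq:firstrow}
\la_1,\la_1'<5\sqrt n\quad\text{for every maximal }\la\vdash n.
\end{equation}

The \emph{profile} of $\la$ is the function $\omega_\la$ on $\mathbb R$ which is linear between consecutive integers and satisfies
\[
\omega_\la(u)=|u|+2\,\#\{(i,j)\in\la\,:\,j-i=u\}\qquad(u\in\mathbb Z).
\]
Its slopes are $\pm1$. The \emph{limit shape} is given by $\Omega(s)=|s|$ for $|s|\ge2$, and by
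\[
\Omega(s)=\frac2\pi\left(s\arcsin\frac s2+\sqrt{4-s^2}\right)\qquad(|s|\le2).
\]
Put $\varphi_\la(u):=\omega_\la(u)-\sqrt n\,\Omega(u/\sqrt n)$. The following inequality results from the Vershik--Kerov formula for the Plancherel probability by discarding nonnegative terms; see also the account in~\cite{Bufetov}.

\begin{theorem}[Vershik--Kerov~\cite{VK85}]\label{thm:VK}
There are absolute constants $c_0,C_0>0$ such that, for every $\la\vdash n$,
\[
\frac{(f^\la)^2}{n!}\le C_0\sqrt n\,\exp\left(-c_0\iint_{\mathbb R^2}\left(\frac{\varphi_\la(u)-\varphi_\la(v)}{u-v}\right)^2du\,dv\right).
\]
\end{theorem}

\section{Contracting a pair of rows}\label{sec:contraction}

Let $\la\vdash n$ and $1\le i<n$. If $g_i(\la)\ge3$, then moving a cell from row $i$ to row $i+1$ gives another diagram, which we call the \emph{contraction of $\la$ at $i$}. This replaces $(y_i,y_{i+1})$ by $(y_i-1,y_{i+1}+1)$, and lowers the $i$-th spacing by $2$.

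Let $Q_i(\la)$ be the multiset consisting of the positive integers
\[
y_{i+1}+1\qquad\text{and}\qquad(y_j-y_i)(y_j-y_{i+1})\quad(j\ne i,i+1),
\]
and let
\[
\sigma_i(\la):=\sum_{q\in Q_i(\la)}\frac1q.
\]

\begin{lemma}\label{lem:contraction}
Let $d=g_i(\la)\ge3$, and let $\mu$ be the contraction of $\la$ at $i$. Then
\[
\frac{f^\mu}{f^\la}=\left(1-\frac2d\right)E_i(\la),\qquad\text{where}\quad E_i(\la):=\prod_{q\in Q_i(\la)}\left(1+\frac{d-1}q\right).
\]
Moreover, $1+(d-1)\sigma_i(\la)\le E_i(\la)\le e^{(d-1)\sigma_i(\la)}$.
\end{lemma}

\begin{proof}
In~\eqref{eq:rows}, the factor $y_i-y_{i+1}$ changes from $d$ to $d-2$. The factorials contribute
\[
\frac{y_i}{y_{i+1}+1}=1+\frac{d-1}{y_{i+1}+1}.
\]
For every other $j$,
\[
(y_j-y_i+1)(y_j-y_{i+1}-1)=(y_j-y_i)(y_j-y_{i+1})+d-1.
\]
This proves the formula. The bounds on $E_i(\la)$ are immediate.
\end{proof}

As in Stieltjes' electrostatic treatment of zeros of polynomials, maximality may be read as an equilibrium condition for the points $y_j$. It forces a large spacing to have sparse surroundings.

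\begin{lemma}\label{lem:maximal}
Let $\la$ be maximal, and let $g=g_i(\la)\ge3$. Then
\[
\sigma_i(\la)\le\frac2{(g-1)(g-2)}.
\]
If $g\ge27$, then the spacings $g_{i-1}(\la)$ and $g_{i+1}(\la)$, when defined, are at least $g/3$.
\end{lemma}

\begin{proof}
The contraction at $i$ cannot increase the dimension, so $E_i(\la)\le1+2/(g-2)$. The lower bound on $E_i(\la)$ in Lemma~\ref{lem:contraction} gives the first claim.

If $h$ is an adjacent spacing, then $h(h+g)\in Q_i(\la)$. Hence, for $g\ge27$,
\[
h(h+g)\ge\frac{(g-1)(g-2)}2\ge\frac{4g^2}9,
\]
which means that $h\ge g/3$.
\end{proof}

The next lemma carries the bound on $\sigma_i$ over to diagrams which are far from maximal.

\begin{lemma}[Monotonicity Lemma]\label{lem:monotone}
None of the following operations on a diagram increases $\sigma_i$:
\begin{enumerate}
\item[\rm(a)] the contraction at $i$;
\item[\rm(b)] the contraction at $j$, where $|j-i|\ge2$;
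\item[\rm(c)] moving a cell from a row $j>i+1$ to a row $j'<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Operation (a) increases every element of $Q_i$, by the computation in Lemma~\ref{lem:contraction}.

The other two operations fix $y_i$ and $y_{i+1}$. Consider the function
\[
z\longmapsto\frac1{(z-y_i)(z-y_{i+1})}.
\]
On each of the rays $z>y_i$ and $z<y_{i+1}$ it is convex, and it decreases as $z$ moves away from the interval $[y_{i+1},y_i]$. Operation (b) brings two points on the same ray closer to each other, keeping their sum fixed. Operation (c) moves two points away from the interval.
\end{proof}

\section{A large spacing in a maximal diagram}\label{sec:spacing}

The rows near the top of a maximal diagram are spread out, because the limit shape is tangent to the axis there. We need this with a power saving.

\begin{lemma}\label{lem:spacing}
There are absolute constants $c_3,C_3>0$ with the following property. For sufficiently large $n$, every maximal $\la\vdash n$ has an index $i$ with
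\[
i\le C_3n^{1/4}(\log n)^{3/2}\qquad\text{and}\qquad g_i(\la)\ge\frac{c_3n^{1/12}}{\sqrt{\log n}}.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_\la$. We first show that
\begin{equation}\label{eq:sup}
\sup|\varphi|=O\bigl(n^{1/4}\sqrt{\log n}\bigr).
\end{equation}
By~\eqref{eq:firstrow}, $\varphi$ is supported on an interval of length $O(\sqrt n)$. Also $|\varphi'|\le2$. Hence its Fourier transform satisfies
\[
\sup|\hat\varphi|=O(n),\qquad\int\xi^2|\hat\varphi(\xi)|^2\,d\xi=O(\sqrt n).
\]
The double integral in Theorem~\ref{thm:VK} is a constant multiple of $\int|\xi|\,|\hat\varphi(\xi)|^2\,d\xi$. Thus, by~\eqref{eq:b1},
\[
\int|\xi|\,|\hat\varphi(\xi)|^2\,d\xi=O(\sqrt n).
\]
Split $\int|\hat\varphi|$ into three ranges. The range $|\xi|\le1/n$ contributes $O(1)$. By the Cauchy--Schwarz inequality, the range $|\xi|\ge n$ contributes $O(1)$, and the range $1/n\le|\xi|\le n$ contributes $O(n^{1/4}\sqrt{\log n})$. Fourier inversion now gives~\eqref{eq:sup}.

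For an integer $u\ge0$, let
\[
N(u):=\#\{j\,:\,\la_j-j\ge u\}=\tfrac12(\omega_\la(u)-u).
\]
Since $1-\Omega'(s)=\frac2\pi\arccos\frac s2$, we have $\Omega(2-\delta)-(2-\delta)\sim\frac4{3\pi}\delta^{3/2}$ as $\delta\to0^+$. Therefore, if $u=2\sqrt n-\ell$ with $0<\ell=o(\sqrt n)$, then~\eqref{eq:sup} gives
\[
N(u)=\left(\frac2{3\pi}+o(1)\right)\ell^{3/2}n^{-1/4}+O\bigl(n^{1/4}\sqrt{\log n}\bigr).
\]

Take $L=\lceil n^{1/3}\log n\rceil$, $u_1=\lfloor2\sqrt n\rfloor-L$ and $u_2=u_1-L$. At both points the main term has order $n^{1/4}(\log n)^{3/2}$, and dominates the error term. Thus
\[
N(u_1)\ge1\qquad\text{and}\qquad K:=N(u_2)=O\bigl(n^{1/4}(\log n)^{3/2}\bigr).
\]
It follows that $\la_1-1\ge u_1$ and $\la_{K+1}-(K+1)<u_2$, so that
\[
g_1(\la)+\dots+g_K(\la)=y_1-y_{K+1}>L.
\]
One of these spacings exceeds $L/K$, as required.
\end{proof}

\section{The largest degrees}\label{sec:top}

A single large spacing suffices for Craven's conjecture. We prove the following more explicit statement.

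\begin{theorem}\label{thm:chain}
There is an absolute constant $C_4$ with the following property. Let $\la\vdash n$ be maximal, let $i\le n-2$, and assume that $g=g_i(\la)\ge27$. Let $\la^{(k)}$ be obtained from $\la$ by $k$ contractions at $i$. Then, for $1\le m\le g/10$,
\[
b_1(n)\ge f^{\la^{(1)}}>f^{\la^{(2)}}>\dots>f^{\la^{(m)}}\ge e^{-C_4m^2/g^2}\,b_1(n).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:maximal}, every $y_j$ with $j\ne i,i+1$ is at a distance $h_j\ge g/3$ from the interval $[y_{i+1},y_i]$. In particular $y_{i+1}\ge g/3$. We can therefore also move a cell of $\la$ from row $i+1$ to row $i$. Call the resulting diagram $\la^{(-1)}$; its contraction at $i$ is $\la^{(0)}=\la$.

For $-1\le k<m$, put $\mathcal E_k=E_i(\la^{(k)})$ and
\[
R_k:=\frac{f^{\la^{(k+1)}}}{f^{\la^{(k)}}}=\left(1-\frac2{g-2k}\right)\mathcal E_k.
\]
Maximality gives $R_{-1}\ge1\ge R_0$. Each factor of $\mathcal E_k$ has the form $1+z_k$, where
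\[
z_k=\frac{g-2k-1}{y_{i+1}+k+1}\qquad\text{or}\qquad z_k=\frac{g-2k-1}{(h_j+k)(h_j+g-k)}.
\]
These numbers decrease with $k$. Hence $R_k<R_0\le1$ for $k\ge1$, which proves the strict inequalities.

For the last inequality, let $0\le k<m$. The numerator of $z_k$ is at least $1-2(k+1)/g$ times that of $z_{-1}$. Since $y_{i+1},h_j\ge g/3$, the denominator of $z_{-1}$ is at least $1-3(k+1)/g$ times that of $z_k$. Thus
\[
z_k\ge\tau z_{-1},\qquad\text{where}\quad\tau:=1-\frac{5(k+1)}g\in\left[\tfrac12,1\right].
\]
Now $1+\tau z\ge(1+z)^\tau$ for $z\ge0$, and $R_{-1}\ge1$ means that $\mathcal E_{-1}\ge1+2/g$. Consequently $\mathcal E_k\ge(1+2/g)^\tau$, and
\[
\log R_k\ge\tau\log\left(1+\frac2g\right)+\log\left(1-\frac2{g-2k}\right).
\]
The two terms on the right are $2/g+O((k+1)/g^2)$ and $-2/g+O((k+1)/g^2)$, with absolute implied constants. Summation over $0\le k<m$ completes the proof.
\end{proof}

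\begin{proof}[Proof of Theorem~\ref{thm:top}]
Take a maximal diagram and the index $i$ given by Lemma~\ref{lem:spacing}. For sufficiently large $n$ we have $i\le n-2$ and $m\le g/10$. Theorem~\ref{thm:chain} gives $m$ distinct degrees, all at least $(1-C_4m^2/g^2)\,b_1(n)$. Finally, $g^{-2}\le c_3^{-2}n^{-1/6}\log n$.
\end{proof}

The following inequalities, which strengthen Theorem~\ref{thm:HHN}, were conjectured in~\cite[Conjecture 4.1]{Craven} for explicit ranges of $n$. They follow at once from Theorem~\ref{thm:top}, but only for large $n$.

\begin{corollary}
For sufficiently large $n$,
\[
b_1(n)^2\le b_2(n)^2+b_3(n)^2\qquad\text{and}\qquad2b_1(n)^2\le b_2(n)^2+b_3(n)^2+b_4(n)^2.
\]
\end{corollary}

\section{Density of the large degrees}\label{sec:dense}

We now combine contractions, which change the dimension slowly, with coarser moves, which may change it by a factor of up to $n$.

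\begin{theorem}\label{thm:dense}
Fix $0<c<1/12$ and $3/4<\beta<1$. For sufficiently large $n$, the set $\D_n$ is $n^{-c}$-dense in the interval $[\exp(n^\beta),\,b_1(n)]$.
\end{theorem}

\begin{proof}
Fix an integer $r$ with $r(1/12-c)>1$, and put $H=3n^c$. Throughout the proof, $n$ is sufficiently large in terms of $c$, $\beta$ and $r$.

Let $\la\vdash n$ be maximal, and let $i_0$ be the index given by Lemma~\ref{lem:spacing}. Set
\[
I=\{i_0+1,\,i_0+3,\,\dots,\,i_0+2r-1\},\qquad M=i_0+2r.
\]
The pairs of rows $\{i,i+1\}$, $i\in I$, are disjoint and lie among the rows $2,\dots,M$. Write $g_i=g_i(\la)$. Repeated application of Lemma~\ref{lem:maximal} gives
\begin{equation}\label{eq:gi}
g_i\ge\frac{3^{-2r}c_3\,n^{1/12}}{\sqrt{\log n}}>H\qquad(i\in I).
\end{equation}

\smallskip
\emph{The coarse path.}
Starting from $\kappa^0=\la$, define $\kappa^{s+1}$ by moving the last cell of the last nonempty row of $\kappa^s$ to the first row. Do this as long as $\kappa^s$ has more than $M$ nonempty rows, and let $\kappa^T$ be the final diagram.

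By~\eqref{eq:firstrow}, $\kappa^T$ has at most $5M\sqrt n=O(n^{3/4}(\log n)^{3/2})$ cells outside its first row. A standard tableau is determined by its entries in these cells, so
\begin{equation}\label{eq:end}
f^{\kappa^T}\le n^{5M\sqrt n}<\exp(n^\beta).
\end{equation}

\smallskip
\emph{The fine paths.}
Fix $s$. The rows $2,\dots,M$ of $\kappa^s$ are those of $\la$. Starting from $\kappa^s$, take the indices $i\in I$ one at a time, and contract at $i$ until the $i$-th spacing is at most $H$. We call the resulting sequence of diagrams the \emph{fine path} of $\kappa^s$.

Every diagram $\mu$ on this path is obtained from $\la$ by operations which, for each $i\in I$, are of the types listed in Lemma~\ref{lem:monotone}. Together with Lemma~\ref{lem:maximal}, this gives
\[
\sigma_i(\mu)\le\sigma_i(\la)\le\frac2{(g_i-1)(g_i-2)}\qquad(i\in I).
\]
Consider a step of the path which contracts the $i$-th spacing from $d$ to $d-2$, so that $H<d\le g_i$. By Lemma~\ref{lem:contraction}, it multiplies the dimension by a factor $\rho$ with
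\begin{equation}\label{eq:step}
1-\frac2H\le\rho\le\frac{d-2}d\,\exp\left(\frac2{g_i-2}\right).
\end{equation}
There are at most $(g_i-2)/2$ steps at $i$, and the product of the corresponding factors $(d-2)/d$ telescopes to at most $H/g_i$. Hence these steps together multiply the dimension by at most $eH/g_i$. By~\eqref{eq:gi}, the whole fine path multiplies it by at most
\begin{equation}\label{eq:drop}
\prod_{i\in I}\frac{eH}{g_i}\le n^{-r(1/12-c)+o(1)}<\frac1n.
\end{equation}

\smallskip
\emph{Approximating a given number.}
Let $\exp(n^\beta)\le t\le b_1(n)$, and let $s$ be the largest index with $f^{\kappa^s}\ge t$. By~\eqref{eq:end} we have $s<T$. Then~\eqref{eq:move} gives
\[
t\le f^{\kappa^s}\le nf^{\kappa^{s+1}}<nt.
\]
By~\eqref{eq:drop}, the fine path of $\kappa^s$ ends at a dimension smaller than $t$. It therefore contains consecutive diagrams $\mu,\nu$ with $f^\mu\ge t>f^\nu$. By the lower bound in~\eqref{eq:step},
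\[
\frac{f^\mu}{f^\nu}\le\left(1-\frac2H\right)^{-1}\le\exp(n^{-c}).
\]
Thus both $f^\mu$ and $f^\nu$ approximate $t$ to the required accuracy.

It remains to see that $\mu$ and $\nu$ are not both self-conjugate. Suppose that they are, and that $\nu$ is the contraction of $\mu$ at $i$. Then the single cells $\mu\setminus\nu$ and $\nu\setminus\mu$ are fixed by transposition, so they are $(i,i)$ and $(i+1,i+1)$. But $\nu$ cannot contain $(i+1,i+1)$ without containing $(i,i)$.
\end{proof}

\begin{corollary}\label{cor:gaps}
Fix $0<c<1/12$ and $3/4<\beta<1$. For sufficiently large $n$,
\[
b_{m+1}(n)\ge(1-n^{-c})\,b_m(n)\qquad\text{whenever}\quad b_m(n)\ge\exp(n^\beta).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dense} with exponents $c'\in(c,1/12)$ and $\beta'\in(3/4,\beta)$, at the point $t=b_m(n)\exp(-2n^{-c'})$. It gives a degree which is smaller than $b_m(n)$ and at least $b_m(n)\exp(-3n^{-c'})$.
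\end{proof}

\section{The threshold for small gaps}\label{sec:threshold}

Below the range of Theorem~\ref{thm:dense} we use diagrams with a long first row. By Lemma~\ref{lem:longrow}(a), those with $k$ cells outside this row reproduce the degrees of $S_k$, scaled by $\binom nk$. Consecutive copies begin to overlap when $\sqrt{k!}$ is about $n$, that is, when $k\sim2\log n/\log\log n$. This is the origin of the constant $2$ in Theorem~\ref{thm:threshold}.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\emph{The upper bound.}
Fix $\theta'\in(0,\theta)$, and put
\[
k_0=\left\lfloor\frac{\theta'\log n}{\log\log n}\right\rfloor,\qquad k_1=\lfloor n^{9/10}\rfloor,\qquad\eta=k_0^{-1/13}+\frac{3k_1}n.
\]
Then $k_0\to\infty$ and $\eta\to0$. For $k_0\le k\le k_1$, let
\[
U_k=\binom nk\exp(k^{4/5}),\qquad V_k=\binom nk\,b_1(k).
\]
Apply Theorem~\ref{thm:dense} to $S_k$, with $c=1/13$ and $\beta=4/5$, and then use Lemma~\ref{lem:longrow}(a). The diagrams $(n-k,\al)$ are not self-conjugate, so $\D_n$ is $\eta$-dense in each interval $[U_k,V_k]$. By Theorem~\ref{thm:dense} for $S_n$, it is also $\eta$-dense in $[\exp(n^{4/5}),b_1(n)]$.

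For sufficiently large $n$,
\[
U_{k_0}\le(en)^{k_0}\le x_n\qquad\text{and}\qquad V_{k_1}\ge2^{k_1}\ge\exp(n^{4/5}).
\]
Hence a subinterval of $[x_n,b_1(n)]$ which misses all the above intervals lies in $(V_k,U_{k+1})$ for some $k_0\le k<k_1$. By~\eqref{eq:b1}, uniformly for such $k$,
\[
\frac{U_{k+1}}{V_k}\le\frac{n\exp((k+1)^{4/5})}{b_1(k)}=n\exp\left(-\left(\tfrac12+o(1)\right)k\log k\right)\le n^{1-\theta'/2+o(1)},
\]
where we used $k_0\log k_0=(\theta'+o(1))\log n$.

Let $u<v$ be consecutive degrees with $u\ge x_n$. No point strictly between $ue^\eta$ and $ve^{-\eta}$ lies in an interval in which $\D_n$ is $\eta$-dense. Therefore
\[
\frac vu\le e^{2\eta}\max\bigl\{1,\ n^{1-\theta'/2+o(1)}\bigr\}.
\]
If $\theta>2$, we choose $\theta'>2$ and obtain $\Gamma_n(x_n)\to1$. If $\theta\le2$, we let $\theta'$ tend to $\theta$ and obtain $\Gamma_n(x_n)\le n^{1-\theta/2+o(1)}$.

\smallskip
\emph{The lower bound.}
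Since $\Gamma_n(x_n)>1$, we may assume that $\theta<2$. Fix $\theta'\in(\theta,2)$, and put
\[
k=\left\lceil\frac{\theta'\log n}{\log\log n}\right\rceil,\qquad K=\lceil\log n\rceil,\qquad P=\binom nk\sqrt{k!},\qquad P'=\frac12\binom n{k+1}.
\]
Then
\[
\frac{P'}P=\frac{n-k}{2(k+1)\sqrt{k!}}=n^{1-\theta'/2+o(1)}.
\]

We claim that no degree lies strictly between $P$ and $P'$. Let $\la\vdash n$. After conjugating, we may assume that $\la_1\ge\la_1'$, so that $\la_1\ge\sqrt n$. Let $j=n-\la_1$, and apply Lemma~\ref{lem:longrow}.
\begin{itemize}
\item If $j\le k$, then $f^\la\le\binom nj\sqrt{j!}\le P$.
\item If $k<j\le K$, then $f^\la\ge\frac12\binom nj\ge P'$.
\item If $j>K$, then $f^\la\ge(\sqrt n/K)^K\ge\exp(\frac13\log^2n)\ge2P'$.
\end{itemize}
This proves the claim.

Finally, $x_n\le\frac12\binom nk\le f^{(n-k,k)}\le P$ and $b_1(n)\ge P'$. Hence $\Gamma_n(x_n)\ge P'/P$, and we let $\theta'$ tend to $\theta$.
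\end{proof}

\section{The symmetry of maximal diagrams}\label{sec:shape}

To prove Theorem~\ref{thm:shape} we average a diagram with its conjugate, and round the result up on one side of the diagonal and down on the other. Rounded midpoints of this kind are a standard device of discrete convex analysis~\cite{Murota}. We use them twice, first for the Frobenius coordinates and then for their complements.

Let $Z=\{0,1,\dots,n\}$, and let $w$ be a positive function on $Z$. For subsets $A=\{p_1>\dots>p_r\}$ and $B=\{q_1>\dots>q_r\}$ of $Z$, define
\[
W_w(A,B):=\frac{\Delta(A)\Delta(B)}{\Pi(A,B)}\prod_{i=1}^rw(p_i)w(q_i).
\]
Here $\Delta(A)=\prod_{i<j}(p_i-p_j)$ and $\Pi(A,B)=\prod_{p\in A,\,q\in B}(p+q+1)$.

\begin{lemma}\label{lem:rounding}
Assume that $w(z+1)/w(z)$ is strictly decreasing in $z$. Let $(A,B)$ maximize $W_w$ among the pairs of $r$-element subsets of $Z$ with a given value of $\sum_i(p_i+q_i)$. Then either $p_i-q_i\in\{0,1\}$ for all $i$, or $p_i-q_i\in\{0,-1\}$ for all $i$.
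\end{lemma}

\begin{proof}
Write $p_i=s_i+\delta_i$ and $q_i=s_i-\delta_i$. Then
\begin{equation}\label{eq:W}
W_w(A,B)=\prod_i\frac{w(s_i+\delta_i)\,w(s_i-\delta_i)}{2s_i+1}\ \prod_{i<j}\frac{(s_i-s_j)^2-(\delta_i-\delta_j)^2}{(s_i+s_j+1)^2-(\delta_i-\delta_j)^2}.
\end{equation}
Fix the numbers $s_i$. By the assumption on $w$, the $i$-th factor of the first product is strictly decreasing in $|\delta_i|$. Since $s_i-s_j<s_i+s_j+1$, the $(i,j)$ factor of the second product is strictly decreasing in $|\delta_i-\delta_j|$.

Replace $p_i$ by $\lceil s_i\rceil$ and $q_i$ by $\lfloor s_i\rfloor$. Both sequences remain strictly decreasing, because $s_i-s_{i+1}\ge1$. The numbers $s_i$ do not change, and $\delta_i$ is replaced by the element $\delta_i^*$ of $\{0,\frac12\}$ which is congruent to it modulo $1$. Both $\delta_i^*$ and $\delta_i^*-\delta_j^*$ have the least absolute value in their classes modulo $1$, so no factor in~\eqref{eq:W} decreases.

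By maximality, no factor increases either. Thus $|\delta_i|\le\frac12$ and $|\delta_i-\delta_j|\le\frac12$ for all $i,j$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $A$ and $B$ be the two sets of Frobenius coordinates of $\la$. The partitions of $n$ with $r$ diagonal cells correspond to the pairs of $r$-element subsets of $Z$ with total sum $n-r$. By~\eqref{eq:Frobenius},
\[
f^\la=n!\,W_w(A,B),\qquad\text{where}\quad w(z)=\frac1{z!}.
\]
So Lemma~\ref{lem:rounding} applies. After conjugating $\la$ if necessary, we have
\[
\la_i-\la_i'=p_i-q_i\in\{0,1\}\qquad(1\le i\le r).
\]
Hence $\la\setminus\la'$ consists of the last cells of the rows $i\le r$ with $p_i=q_i+1$. These cells lie above the diagonal, in distinct rows.

To treat the columns, pass to the complements $A^c$ and $B^c$ in $Z$. For $z\in Z$ we have
\[
\prod_{z'\in Z\setminus\{z\}}|z-z'|=z!\,(n-z)!\qquad\text{and}\qquad\prod_{z'\in Z}(z+z'+1)=\frac{(z+n+1)!}{z!}.
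\]
It follows that
\[
\Delta(A)=\frac{\Delta(Z)\,\Delta(A^c)}{\prod_{z\in A^c}z!\,(n-z)!},
\]
and similarly for $B$. Also,
\[
\Pi(A,B)=\frac{\Pi(Z,Z)\,\Pi(A^c,B^c)}{\Pi(A^c,Z)\,\Pi(Z,B^c)}.
\]
Substituting into~\eqref{eq:Frobenius}, we obtain
\[
f^\la=\gamma_n\,W_{\tilde w}(A^c,B^c),\qquad\text{where}\quad\tilde w(z)=\frac{(z+n+1)!}{z!\,(n-z)!}
\]
and $\gamma_n>0$ depends only on $n$. The ratio
\[
\frac{\tilde w(z+1)}{\tilde w(z)}=(n-z)\left(1+\frac{n+1}{z+1}\right)
\]
is strictly decreasing, so Lemma~\ref{lem:rounding} applies again. Writing $A^c=\{u_1>u_2>\cdots\}$ and $B^c=\{v_1>v_2>\cdots\}$, we get
\begin{equation}\label{eq:holes}
|u_j-v_j|\le1\qquad\text{for all }j.
\end{equation}

Suppose that two cells of the skew diagram $\la\setminus\la'$ lie in one column. We may take them in adjacent rows $i$ and $i+1$. Then, for some $z$,
\[
p_i=z+1,\qquad p_{i+1}=q_i=z.
\]
Thus $A$ has $i$ elements greater than $z$, while $B$ has $i-1$. If $A^c$ has $j$ elements greater than $z$, then $B^c$ has $j+1$, so $v_{j+1}\ge z+1$. On the other hand, $u_{j+1}\le z-1$, since $z\in A$. This contradicts~\eqref{eq:holes}.
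\end{proof}

\section{A variation: alternating groups}\label{sec:variations}

For $n\ge2$, the irreducible character degrees of $A_n$ are the elements of $\D_n$, together with the numbers $f^\la/2$ for self-conjugate $\la\vdash n$. Denote the distinct ones by $a_1(n)>a_2(n)>\cdots$.

\begin{theorem}\label{thm:alternating}
Theorem~\ref{thm:top}, Theorem~\ref{thm:threshold} and Corollary~\ref{cor:gaps} hold with $a_m(n)$ in place of $b_m(n)$. Furthermore,
\[
\frac{a_1(n)}{b_1(n)}=1-O\bigl(n^{-1/6}\log n\bigr).
\]
\end{theorem}

\begin{proof}
Clearly $a_1(n)\le b_1(n)$. We saw in the proof of Theorem~\ref{thm:dense} that a diagram and its contraction are never both self-conjugate. Hence at least $m$ of the diagrams $\la^{(1)},\dots,\la^{(2m)}$ in Theorem~\ref{thm:chain} give degrees of $A_n$. By Lemma~\ref{lem:spacing},
\[
a_m(n)\ge\bigl(1-O(m^2n^{-1/6}\log n)\bigr)\,b_1(n)\qquad\text{for }m\le n^{1/12}/\log n.
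\]
This gives the analogue of Theorem~\ref{thm:top} and the last claim.

The proofs of Corollary~\ref{cor:gaps} and of the upper bound in Theorem~\ref{thm:threshold} use only degrees from $\D_n$, so they apply to $A_n$. In the proof of the lower bound, a self-conjugate $\la$ falls under the third case, where $f^\la/2\ge P'$. Thus $A_n$ has no degree strictly between $P$ and $P'$ either.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{The size of the top gap}

The exponents $1/12$ and $1/6$ come from the estimate~\eqref{eq:sup}. That estimate uses only the lower bound~\eqref{eq:b1} on the dimension of a maximal diagram, and we do not expect these exponents to be optimal.

\begin{problem}
What is the supremum of the numbers $\gamma$ for which $1-b_2(n)/b_1(n)=O(n^{-\gamma})$?
\end{problem}

By Theorem~\ref{thm:top}, it is at least $1/6$.

\begin{problem}
How fast can $m=m(n)$ grow, subject to $b_m(n)/b_1(n)\to1$?
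\end{problem}

\subsection{The distance from self-conjugate diagrams}

Theorem~\ref{thm:shape} describes the position of the cells of $\la\setminus\la'$, but does not determine their number. Craven's data~\cite{Craven} suggest that this number is unbounded, and our method does not decide whether this is so.

\begin{problem}
Is $|\la\setminus\la'|$ unbounded as $\la$ ranges over all maximal diagrams?
\end{problem}

\end{document}
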